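\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\VV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{area}

\title[A dimension threshold for Poisson statistics]{Local geometry of typical geodesics:\\ a dimension threshold for Poisson statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be an ergodic measure for the geodesic flow of an arbitrary closed surface, with entropy $h$ and Lyapunov exponent $\lambda>0$. We show that if $h>\lambda/2$ then a $\mu$-typical geodesic of length $T$, magnified by the factor $T$ about almost any point, converges to a Poisson line process, and the statistics of its complementary polygons converge almost surely. Nothing is assumed about curvature or mixing. If $h<\lambda/2$ the local limit is empty, and if $h=\lambda/2$ it need not exist. We also prove the conjecture of Athreya, Lalley, Sapir and Wroten on random closed geodesics, find its form in variable curvature, and extend their local theorem to surfaces with cusps.
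\end{abstract}

\maketitle

\section{Main Results: Poisson Statistics of Typical Geodesics}

\subsection{Local Statistics}
A geodesic of length $T$ that spreads over a surface leaves gaps of width about $1/T$. Athreya, Lalley, Sapir and Wroten \cite{ALSW} described the picture at this scale for a closed negatively curved surface $S$ and an initial vector with the Liouville distribution. Near each point it converges in law to the isotropic Poisson line process of intensity $1/\area(S)$. P\`ene and Saussol \cite{PS} gave a second proof and treated dispersing billiards. These proofs, like other Poisson laws for hyperbolic systems (for instance \cite{CC}), depend on quantitative mixing. We will show that the phenomenon is governed by the dimension of the measure alone.

Unless stated otherwise, $S$ is a closed, connected, oriented surface with an arbitrary $C^\infty$ metric. Write $dx$ for area, $D(x,r)$ for a disk, $\pi:T^1S\to S$ for the projection, $g_t$ for the geodesic flow, and $\gamma_v(t)=\pi g_tv$. Let $\mu$ be an ergodic invariant probability measure with entropy $h$ and top Lyapunov exponent $\lambda>0$. Its dimension is
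\[
\dim\mu=1+2h/\lambda\in[1,3].
\]

\begin{definition}
Fix a small $\iota>0$. For $\theta\in T^1_xS$ and $|p|<\iota$, let $\theta[p]$ be the parallel translate of $\theta$ along $s\mapsto\exp_x(s\theta^\perp)$ from $s=0$ to $s=p$. A time $t$ is a \emph{passage} of $\gamma_v$ at $x$, with coordinates $(\theta,p)$, if $g_tv=\theta[p]$. Set
\[
\LL_T(x,v)=\sum_{\text{passages in }[0,T]}\delta_{(\theta,Tp)}.
\]
\end{definition}

We identify $(\theta,p)$ with the oriented line $p\theta^\perp+\R\theta$ in $T_xS$, and give point measures the vague topology. On bounded subsets of $T_xS$ the magnified arcs of $\gamma_v$ are uniformly $C^1$-close to the lines of $\LL_T$. So convergence of $\LL_T$ implies convergence of the chord processes of \cite{ALSW} in every disk.

\begin{definition}
Write $\mu=\int m_x\,dx+\mu'$, where $m_x$ is a finite measure on $T^1_xS$ and $\pi_*\mu'$ is singular with respect to area. Let $\Pi_x$ be the Poisson process of lines in $T_xS$ with intensity measure $m_x(d\theta)\,dp$.
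\end{definition}

For Liouville measure, $\Pi_x$ is the isotropic process of intensity $1/\area(S)$.

\begin{theorem}\label{main}
Suppose that $\dim\mu\ne2$. Then the following hold as $T\to\infty$.
\begin{enumerate}
\item[(a)] Let $v$ have law $\mu$. For almost every $x$, the process $\LL_T(x,v)$ converges in law to $\Pi_x$. For almost every finite tuple of points the convergence is joint, with independent limits.
\item[(b)] Let $x$ be uniformly distributed on $S$. For $\mu$-almost every fixed $v$, the pair $(x,\LL_T(x,v))$ converges in law to $(x,\Pi_x)$.
\end{enumerate}
If $\dim\mu>2$ then $\mu=\int m_x\,dx$, and almost every $m_x$ is non-atomic. If $\dim\mu<2$ then $m_x=0$ almost everywhere.
\end{theorem}

In part (b) the geodesic is fixed and only the observer is random, as in the Poisson generic sequences of Peres and Weiss (see \cite{ABM}). The absolute continuity of $\pi_*\mu$ when $\dim\mu>2$ is a theorem of Ledrappier and Lindenstrauss \cite{LL}. Absolute continuity does not suffice for a Poisson law, and the excluded value cannot be restored.

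\begin{theorem}\label{critical}
Every closed hyperbolic surface carries an ergodic measure $\mu$ with $\dim\mu=2$ such that $\pi_*\mu$ has a density in $L^2$, but $\LL_T$ has no limit law, either in the sense of Theorem~\ref{main}(a) or in the sense of Theorem~\ref{main}(b).
\end{theorem}

By Pesin's formula \cite{Pesin}, an ergodic component of Liouville measure with $\lambda>0$ has dimension $3$. So Theorem~\ref{main} covers Liouville-almost every geodesic with positive exponent, on every closed surface. The limit is the isotropic process whenever Liouville measure is ergodic with $\lambda>0$. Examples are Donnay's spheres \cite{Donnay} and, by the recent ergodicity theorem of Rodriguez Hertz, Rodriguez Hertz and Wu \cite{RRW}, all nonpositively curved surfaces of genus at least two.

\subsection{Heuristics}
Draw the geodesic one short arc at a time, and watch the set of points that have not yet been approached within $1/T$. This set is very irregular, but it is essentially determined by the distant past of the orbit. Given the distant past, the next arc is still random. Entropy is information that the past does not supply, so the conditional law of the arc has dimension $2h/\lambda$ in the two-dimensional space of geodesics.

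When this dimension exceeds $1$, a random arc cannot on average distinguish a set from a smoothed copy of it. This is the principle behind Marstrand's projection theorem, and it is also the basis of \cite{LL}. The unvisited set therefore shrinks at a predictable rate, and this gives the exponential formula that characterizes a Poisson process. The device of conditioning on the past and summing martingale differences is borrowed from Hochman's proof of Host's theorem \cite{Hochman}.

\subsection{Global Statistics}
A \emph{cell} is a component of $S\setminus\gamma_v[0,T]$. The \emph{shape} of a polygon is the cyclic list of its side lengths and angles. For a polygonal cell $C$, let $TC$ be its shape with lengths multiplied by $T$.

Let $m\neq0$ be a non-atomic finite measure on the circle, and let $C_0$ be the cell containing the origin in the Poisson line tessellation with intensity $m(d\theta)\,dp$. For a function $\psi$ of shapes put $\VV_\psi(m)=\E[\psi(C_0)/\area(C_0)]$, and put $\VV_\psi(0)=0$. The mean numbers of cells and of vertices per unit area are equal \cite[\S10.3]{SW}, so
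\begin{equation}\label{V1}
\VV_1(m)=\tfrac12\iint|\sin\angle(\theta,\theta')|\,m(d\theta)\,m(d\theta').
\end{equation}

\begin{theorem}\label{global}
Suppose that $\dim\mu>2$. For $\mu$-almost every $v$ and every bounded continuous function $\psi$ of shapes,
\[
\frac1{T^2}\sum_{\text{polygonal cells }C}\psi(TC)\longrightarrow\int_S\VV_\psi(m_x)\,dx .
\]
The total number of cells, divided by $T^2$, tends to $\int\VV_1(m_x)\,dx\in(0,\infty)$.
\end{theorem}

In the isotropic case, for example, the fraction of triangles tends almost surely to Miles' constant $2-\pi^2/6$ \cite{Miles}. For Liouville measure in negative curvature, convergence in probability was proved in \cite{ALSW}.

\subsection{Closed Geodesics and Cusps}
Let $\Gamma_T$ be uniformly distributed among the oriented primitive closed geodesics of length at most $T$. Define $\LL_T(x,\Gamma_T)$ using the passages in one period.

\begin{theorem}\label{closed}
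Let $S$ be negatively curved, and let $\mu$ be the measure of maximal entropy.
\begin{enumerate}
\item[(a)] For almost every $x$, the process $\LL_T(x,\Gamma_T)$ converges in law to $\Pi_x$. If the curvature is constant, this holds for every $x$.
\item[(b)] The conclusion of Theorem~\ref{main}(b) holds for $\Gamma_T$ in probability. So does that of Theorem~\ref{global}, if $\dim\mu>2$.
\item[(c)] With orientations forgotten, $\Pi_x$ is the isotropic process of intensity $1/\area(S)$ for almost every $x$ if and only if the curvature is constant.
\end{enumerate}
\end{theorem}

The constant curvature case of (a) is Conjecture~1 of \cite{ALSW}, and (c) confirms the authors' expectation that the isotropic limit fails in variable curvature. The limit is nevertheless Poisson. It is nontrivial, for instance, when the curvature lies in $(-4,-1]$, since then $h\ge1$ and $\lambda<2$. The next theorem was also anticipated in \cite{ALSW}.

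\begin{theorem}\label{cusps}
Let $S$ be a complete hyperbolic surface of finite area, and let $v$ have the Liouville distribution. For any distinct points $x_1,\dots,x_q$, the processes $\LL_T(x_i,v)$ converge jointly in law to independent isotropic Poisson line processes of intensity $1/\area(S)$.
\end{theorem}

\textbf{Plan of the paper.} Sections~\ref{s:tubes} and~\ref{s:past} contain the geometric and the dynamical estimates, and Theorem~\ref{main} is proved in section~\ref{s:proof}. Theorems~\ref{global}, \ref{closed}, \ref{cusps} and~\ref{critical} are proved in sections~\ref{s:global}--\ref{s:critical}, in that order. Section~\ref{s:ext} lists what remains open.

\section{Preliminaries: Tubes}\label{s:tubes}

\subsection{Coordinates and kernels}
If $\iota$ is small then $(\theta,p,t)\mapsto g_{-t}\theta[p]$ is a diffeomorphism from $T^1_xS\times(-\iota,\iota)^2$ onto a neighborhood of $T^1_xS$. Its inverse defines smooth functions $\theta(x,v)$, $p(x,v)$, $t(x,v)$. For fixed $v$, the pair $(t,-p)$ gives Fermi coordinates along $\gamma_v$. Distinct passages at $x$ are at least $\iota$ apart in time.

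Fix $0<\tau<\iota/100$ such that $f=g_\tau$ is ergodic; this excludes only countably many values. Using the Sasaki distance $d$, define
\begin{gather*}
U_r(v)=\{x:|t(x,v)|\le\tau,\ |p(x,v)|\le r\},\\
\Delta(v,v')=\min_{|s|\le3\tau,\ \pm}d(g_sv,\pm v'),\qquad \NN_\rho(v)=\{v':\Delta(v,v')\le\rho\}.
\end{gather*}
If $x\in U_r(v)\cap U_r(v')$, and $\angle$ is the angle between $\theta(x,v)$ and $\theta(x,v')$, then
\begin{equation}\label{angle}
\Delta(v,v')\le C(|\sin\angle|+r).
\end{equation}

A \emph{test function} is a smooth $\varphi\ge0$ on $T^1S\times\R$ that vanishes for $|p|>\alpha$, for some $\alpha$. Constants may depend on $\varphi$. The Laplace functional of $\Pi_x$ is
\[
\E e^{-\Pi_x(\varphi)}=e^{-a(x)},\qquad a(x)=\iint(1-e^{-\varphi})\,dm_x\,dp .
\]
Choose a smooth $\chi\ge0$ supported in $(-\tau,\tau)$ with $\sum_k\chi(t+k\tau)=1$, and set
\[
u(t,\theta,p)=e^{-\chi(t+\tau)\varphi(\theta,p)}\bigl(1-e^{-\chi(t)\varphi(\theta,p)}\bigr).
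\]
The sum $\sum_ku(t+k\tau,\theta,p)$ telescopes to $1-e^{-\varphi}$, so $\int u\,dt=\tau(1-e^{-\varphi})$. With $(\theta,p,t)$ evaluated at $(x,v)$, put
\[
K_r(x,v)=r^{-1}u(t,\theta,p/r),\qquad \Psi_r=r\,\partial_rK_r=-r^{-1}\bigl(\partial_p(pu)\bigr)(t,\theta,p/r).
\]
Both kernels are $O(1/r)$, and vanish unless $x\in U_{\alpha r}(v)$.

\begin{lemma}\label{pair}
For small $r$ and all $v,v'$, with $\Delta=\Delta(v,v')$,
\[
\area\bigl(U_{\alpha r}(v)\cap U_{\alpha r}(v')\bigr)\le\frac{Cr^2}{\Delta+r},\qquad
\Bigl|\int\Psi_r(x,v)\Psi_r(x,v')\,dx\Bigr|\le\frac{Cr}{(\Delta+r)^2}.
\]
\end{lemma}

\begin{proof}
Both bounds are trivial if $\Delta\le C_0r$. Assume that $\Delta>C_0r$ and that the tubes meet. Use the coordinates $(t,p)$ attached to $v$, and put $P=p(x,v')$. The derivatives $\partial_tP$ and $\partial_t^2P$ depend smoothly on $v'$ and vanish identically when $v'=\pm g_sv$. Hence they are $O(\Delta)$.

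The vector $\partial_t$ is parallel to $\theta(x,v)$, and $\nabla P$ is a unit normal to $\theta(x,v')$. By \eqref{angle}, if $C_0$ is large then $|\partial_tP|\ge c\Delta$ on the intersection of the tubes. By the bound on $\partial_t^2P$, half of this lower bound persists on $t$-intervals of a fixed length. So for each $p$ the intersection has $t$-measure $O(r/\Delta)$. Integrating over $|p|\le\alpha r$ gives the first estimate.

Let $Q=(pu)\bigl(t(x,v'),\theta(x,v'),P/r\bigr)$. This function is bounded, and by the chain rule
\[
\Psi_r(x,v')=-\frac{\partial_tQ+O(1)}{\partial_tP}
\]
on the intersection. Let $J$ be the area density and $b=J\,\Psi_r(x,v)/\partial_tP$. On the intersection, $b$ and $\partial_tb$ are $O(1/(r\Delta))$. Integrate by parts in $t$; there are no boundary terms. For each $p$ the $t$-integral is $O(1/(r\Delta))\cdot O(r/\Delta)$. Now integrate in $p$.
\end{proof}

Summing over dyadic values of $\Delta$ gives the following consequence.

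\begin{corollary}\label{L2}
Let $1<s<2$. If $\nu$ has mass at most $1$ and $\nu(\NN_\rho(v))\le B\rho^s$ for all $v$ and all $\rho\ge r$, then
$\bigl\|\int\Psi_r(\cdot,v)\,d\nu(v)\bigr\|_{L^2(S)}^2\le CBr^{s-1}$.
\end{corollary}

\subsection{First and second moments}

\begin{lemma}\label{mean}
\textup{(a)} For almost every $x$ and all test functions, $\mu(K_r(x,\cdot))\to\tau a(x)$ as $r\to0$.

\textup{(b)} To each Borel set $E\subset T^1S$ one can attach a function $\varrho_E\geq0$ on $S$, increasing with $E$, such that $\int\varrho_E\,dx\le C\mu(E)$ and, for almost every $x$,
\[
\limsup_{r\to0}r^{-1}\mu\{v\in E:x\in U_{\alpha r}(v)\}\le\varrho_E(x).
\]
\end{lemma}

\begin{proof}
(a) By invariance, in the coordinates $(\theta,p,t)$ the measure $\mu$ is a product with second factor $dt$. So for any bump function $\beta$ with integral $1$ and small $r$,
\[
\mu(K_r(x,\cdot))=\tau r^{-2}\int\beta(t/r)\bigl(1-e^{-\varphi(\theta,p/r)}\bigr)\,d\mu .
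\]
Apply the differentiation theorem to $\pi_*(\psi\mu)$ for a countable dense set of continuous $\psi$. It shows that for almost every $x$ the image of $r^{-2}\mu$ under $(\theta,p/r,t/r)$ converges vaguely to $m_x(d\theta)\,dp\,dt$. This proves (a).

(b) If $x\in U_{\alpha r}(v)$ then $\gamma_v[-2\tau,2\tau]$ spends time at least $r$ in $D(x,(\alpha+1)r)$. So we can take for $\varrho_E$ a fixed multiple of the density of the absolutely continuous part of $\pi_*\int_{-2\tau}^{2\tau}(g_t)_*(\mu|_E)\,dt$.
\end{proof}

The \emph{arc} of $v$ is $\gamma_v[-\tau/2,\tau/2]$. The \emph{energy} of a measure $\nu$ is $\iint\Delta^{-1}d\nu\,d\nu$.

\begin{lemma}\label{energy}
Let $\nu$ have finite energy, and put $\tilde\nu=\tau^{-1}\int_{-\tau/2}^{\tau/2}(g_t)_*\nu\,dt$. Then $\pi_*\tilde\nu$ has a density whose squared $L^2$ norm is at most $C$ times the energy. If we write $\tilde\nu=\int m^\nu_x\,dx$, then almost every $m_x^\nu$ is non-atomic, and
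\[
(\nu\times\nu)\{\text{the two arcs cross at an interior point}\}\le2\tau^2\int\VV_1(m^\nu_x)\,dx .
\]
\end{lemma}

\begin{proof}
Let $k_r(x,v)$ be the fraction of the arc of $v$ that lies in $D(x,r)$, divided by $\area D(x,r)$. Then $k_r\le Cr^{-1}\one_{U_r(v)}(x)$, so Lemma~\ref{pair} gives $\int k_r(x,v)k_r(x,v')\,dx\le C/\Delta$. Since $\int k_r(x,v)\,d\nu$ is the average of $\pi_*\tilde\nu$ over $D(x,r)$, the first assertion follows.

For almost every $x$, the image of $k_r(x,v)\,d\nu(v)$ under $\theta(x,\cdot)$ converges weakly to $m^\nu_x$. By Fatou's lemma and \eqref{angle},
\[
\int (m^\nu_x\times m^\nu_x)\{|\sin\angle|<\eta\}\,dx\le C\iint_{\Delta\le C\eta}\Delta^{-1}d\nu\,d\nu .
\]
The right side tends to $0$ with $\eta$, so there are no atoms.

Finally, if two arcs cross transversally at an interior point, then $\int k_r(x,v)k_r(x,v')|\sin\angle|\,dx\to\tau^{-2}$. Integrate against $\nu\times\nu$ and use Fatou's lemma. Integrating instead in $v,v'$ first, we get the limit $2\int\VV_1(m_x^\nu)\,dx$ by dominated convergence. The dominating function is the square of the maximal function of the $L^2$ density.
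\end{proof}

\section{Preliminaries: Conditioning on the Past}\label{s:past}

Assume that $\dim\mu>2$, and fix $s$ with $1<s<2h/\lambda\le2$. The exponents of $f$ are $\Lambda=\lambda\tau$, $0$ and $-\Lambda$. We quote three facts about the ergodic diffeomorphism $f$. Here $W^u$ denotes strong unstable manifolds, with intrinsic distance $d^u$ and balls $B^u$.

\smallskip
\textbf{(P1)} \emph{Lyapunov charts} \cite[\S\S2, 8]{LY}. For each $\eps>0$ there are, on an invariant set of full measure, a measurable function $l\ge1$ with $l\circ f^{\pm1}\le e^\eps l$ and local unstable manifolds $W^u_{\rm loc}(v)$ such that:
\begin{enumerate}
\item[(i)] $d(f^kv,f^kv')\le l(v)e^{(\Lambda+\eps)|k|}d(v,v')$ for $|k|\le n$, provided the right side is at most $e^{-\eps n}/l(v)$ when $k=n$;
\item[(ii)] if $v'\in W^u_{\rm loc}(v)$ then $d(f^{-k}v,f^{-k}v')\le Ce^{-(\Lambda-\eps)k}$ for $k\ge0$;
\item[(iii)] if $v'\in W^u_{\rm loc}(v)$ and $d(f^kv,f^kv')\le1/l(f^kv)$ for $0\le k\le n$, then $d^u(v,v')\le Ce^{-(\Lambda-\eps)n}$.
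\end{enumerate}
In the charts $f$ is close to its linear part, which gives (i), and it expands the unstable cone, which gives (ii) and (iii). Our $l$ is a multiple of the square of the function used in \cite{LY}.

\smallskip
\textbf{(P2)} \emph{Increasing partitions} \cite[Prop.~3.1]{LS}, \cite[\S3.1]{LY}. There is a measurable partition $\xi$ such that $f^{-1}\xi$ refines $\xi$ and, for almost every $v$, the atom $\xi(v)$ is a bounded neighborhood of $v$ in $W^u(v)$.

\smallskip
\textbf{(P3)} \emph{Unstable dimension} \cite[Prop.~7.3.1, Th.~C$'$]{LY}. The conditional measures satisfy $\log\mu^\xi_v(B^u(v,\rho))/\log\rho\to h/\lambda$ almost everywhere as $\rho\to0$.

\smallskip
Choose $0<\eta<1/4$ and $0<\eps<\eta\Lambda/2$ so small that
\begin{equation}\label{choice}
(1-\eta)(2-\eta)\Bigl(\frac h\lambda-\eps\Bigr)\frac{\Lambda-\eps}{\Lambda+\eps}-\eta>s .
\end{equation}
After replacing $\xi$ by $f^{-k}\xi$ for a large $k$, we can find a set $\Omega$ of positive measure on which
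\[
\xi(v)\subset W^u_{\rm loc}(v),\qquad \mu_v^\xi(B^u(v,\rho))\le C\rho^{h/\lambda-\eps}\quad\text{for all }\rho .
\]
Let $\FF_k$ be the $\sigma$-algebra of $f^{-k}\xi$. These $\sigma$-algebras increase with $k$.

\begin{proposition}\label{good}
There are increasing sets $G_N$, whose union has full measure, such that for each $G=G_N$ and suitable constants $B,c>0$:
\begin{enumerate}
\item[(a)] if $0<\rho\le1$ and $L\ge\rho^{-1/10}$ then almost surely $\mu(G\cap\NN_\rho(v_0)\mid\FF_{-L})\le B\rho^s$ for all $v_0$;
\item[(b)] if an atom $A$ of $\FF_{-L}$ meets $G$, then $\operatorname{diam}f^{-j}A\le Be^{-cL}$ for all $j\ge2L$;
\item[(c)] $\Delta(f^{-j}v,v)\ge B^{-1}j^{-2}$ for all $v\in G$ and $j\ge4$.
\end{enumerate}
Moreover, for almost every $v$ the atom of $\FF_L$ containing $v$ has diameter at most $e^{-cL}$ for all large $L$.
\end{proposition}

\begin{proof}
To begin with, let $G_N$ consist of the $v$ with $l(v)\le N$ such that for every $n\ge N$ some $k\in[(1-\eta)n,n]$ has $f^{-k}v\in\Omega$. By Birkhoff's theorem these sets increase to full measure.

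(a) We may assume that $\rho$ is small. Put $n=\lfloor(1-\eta)\log(1/\rho)/(\Lambda+\eps)\rfloor$, so that $n\le L$. Cover $\NN_\rho(v_0)$ by $C\rho^{-\eta}$ sets of the form
\[
E=\{g_tv'':t\in J,\ d(v'',\pm v_0)\le C\rho\},
\]
with a fixed sign and an interval $J$ of length $\rho^\eta$. Let $v\in E\cap G$ and $v'\in E$. After a time shift of at most $\rho^\eta$, the vector $v'$ is within $C\rho$ of $v$. By (i) and the choice of $\eps$,
\[
d(f^iv,f^iv')\le CN\rho^\eta\le1/l(f^iv)\qquad(|i|\le n).
\]
For $k\in[(1-\eta)n,n]$ put $E_k=E\cap G\cap f^k\Omega$. These sets cover $E\cap G$. If $v\in E_k$, and $v'\in E$ lies in the same atom of $\FF_{-k}$, then $f^{-k}v'\in W^u_{\rm loc}(f^{-k}v)$. So (iii) gives $d^u(f^{-k}v,f^{-k}v')\le Ce^{-(\Lambda-\eps)(k+n)}$. By the definition of $\Omega$,
\[
\mu(E_k\mid\FF_{-k})\le C\exp\{-(\Lambda-\eps)(2-\eta)n(h/\lambda-\eps)\}.
\]
Since $\FF_{-L}\subset\FF_{-k}$, the same bound holds given $\FF_{-L}$. Sum over $k$ and $E$, and use \eqref{choice}. A finite $\rho$-net handles all $v_0$ at once.

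(b) For $v\in G$ and large $L$ there is $k\in[L,3L/2]$ with $f^{-k}v\in\Omega$. The atom of $\FF_{-L}$ at $v$ lies in that of $\FF_{-k}$, so (ii) applies. The last assertion of the proposition follows in the same way, using a time $k\in[L/2,L]$ with $f^kv\in\Omega$.

(c) Take $L=\lfloor j/2\rfloor$. On an atom of $\FF_{-L}$ that meets $G$, the vector $f^{-j}v$ is within $Be^{-cL}$ of a fixed $v_0$, by (b). Hence (a) gives
\[
\mu\{v\in G:\Delta(f^{-j}v,v)\le j^{-2}\}=O(j^{-2s}).
\]
By the Borel--Cantelli lemma, almost every $v$ has $\Delta(f^{-j}v,v)>j^{-2}$ for all large $j$. Also $\Delta(f^{-j}v,v)>0$ for every $j\ge4$, because almost no orbit is periodic and no geodesic runs back along itself. So we may add to the definition of $G_N$ the requirement that $\Delta(f^{-j}v,v)\ge N^{-1}j^{-2}$ for all $j\ge4$.
\end{proof}

By (a), each $\mu|_{G_N}$ has finite energy. The flow averages of these measures increase to $\mu$. Lemma~\ref{energy} therefore shows that $\mu=\int m_x\,dx$ with $m_x$ non-atomic.

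\section{Proof of Theorem~\ref{main}}\label{s:proof}

Write $\E$ for integration in $v$ against $\mu$, and abbreviate $\LL_T=\LL_T(x,v)$. Laplace functionals determine convergence in law. By Lemma~\ref{mean}(b), and because tubes have area $O(r)$, the mean number of lines in a bounded set stays bounded in both parts of the theorem. So countably many test functions suffice. Apart from the assertion about tuples, we must prove for each $\varphi$ and each $w\in C(S)$ that
\begin{align}
\E e^{-\LL_T(\varphi)}&\to e^{-a(x)}&&\text{for almost every }x,\label{ann}\\
\int w(x)\bigl(e^{-\LL_T(\varphi)}-e^{-a(x)}\bigr)\,dx&\to0&&\text{for $\mu$-almost every }v.\label{que}
\end{align}
Throughout, $r=1/T$.

\subsection{Singular projections}\label{ss:sing}
If $\dim\mu<2$ then $\mu$ is carried by a set of Hausdorff dimension less than $2$ \cite[Th.~F]{LY}, so $\pi_*\mu$ is singular. We show that \eqref{ann} and \eqref{que} hold, with $a=0$, whenever $\pi_*\mu$ is singular.

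First, $\E(1-e^{-\LL_T(\varphi)})\le\E\LL_T(1-e^{-\varphi})=\tau^{-1}\mu(K_r(x,\cdot))$, which tends to $0$ by Lemma~\ref{mean}(a). Next, take a compact set $A$ of area zero with $\pi_*\mu(A)>1-\eta$. Suppose that $x$ is farther than $(\alpha+1)r$ from $A$ and has a passage with $|p|\le\alpha r$. Then $\gamma_v[-1,T+1]$ spends time at least $r$ in $D(x,(\alpha+1)r)\subset S\setminus A$. By the theorems of Fubini and Birkhoff, such points $x$ have total area at most $C\eta$ for large $T$. This proves \eqref{que}.

\subsection{A telescoping identity}
Now let $\dim\mu>2$. For $k\in\mathbb Z$, evaluate the coordinates at $(x,f^kv)$ and put
\[
Y_k=\chi(t)\varphi(\theta,p/r),\qquad X_k=rK_r(x,f^kv),\qquad I_k=\one\{x\in U_{\alpha r}(f^kv)\}.
\]
Then $0\le X_k\le I_k$. We have $\int I_k\,dx=O(r)$, and $\E I_k=O(r)$ for almost every $x$. Increasing $T$ from $n\tau$ by less than $\tau$ changes $\LL_T(\varphi)$ by at most $C(I_n+I_{n+1})+Cr\sum_{k=0}^{n+1}I_k$. We may therefore assume that $T=n\tau$. Set
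\[
L=\lceil T^{1/10}\rceil,\qquad Z_k=\exp\Bigl(-\sum_{i=1}^kY_i\Bigr),\qquad Z_k=1\ \text{ for }k\le0 .
\]

\begin{lemma}\label{identity}
Let $a\ge0$ be any number, and put $b_k=e^{-a(n-k)/n}$. For large $n$,
\begin{multline*}
\Bigl|e^{-\LL_T(\varphi)}-e^{-a}+\sum_{k=1}^nb_kZ_{k-2L}\Bigl(X_k-\frac an\Bigr)\Bigr|\\
\le I_0+I_1+I_n+\frac{a^2+2aL}n+\sum_{k=1}^nI_k\min\Bigl(1,\sum_{j=4}^{2L}I_{k-j}\Bigr).
\end{multline*}
\end{lemma}

\begin{proof}
We have $|e^{-\LL_T(\varphi)}-Z_n|\le I_0+I_n$ and
\[
Z_n-e^{-a}=\sum_{k=1}^n\bigl[b_k(Z_k-Z_{k-1})+(b_k-b_{k-1})Z_{k-1}\bigr].
\]
If $Y_k\ne0$ then $Y_{k-2}=Y_{k-3}=0$, and $Y_{k-1}$ comes from the same passage as $Y_k$. So the definition of $u$ gives $Z_{k-1}-Z_k=Z_{k-4}X_k$ for $k\ge2$. For $k=1$ the error in this formula is at most $I_1$. Replacing $Z_{k-4}$ by $Z_{k-2L}$ produces the last error term. Finally, $|b_k-b_{k-1}-b_ka/n|\le a^2/n^2$, and $\sum_k(Z_{k-2L}-Z_{k-1})\le2L$ because $Z_k$ decreases.
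\end{proof}

Fix $G=G_N$ and a small $\delta>0$. Apply the lemma with $a$ equal to
\[
a_\delta(x)=\tau^{-1}\mu(\one_GK_\delta(x,\cdot)),
\]
and put $K^*(x,v)=\one_G(v)(K_r-K_\delta)(x,v)$. Then
\[
X_k-\frac{a_\delta}n=X_k\one_{G^c}(f^kv)+rK^*(x,f^kv)+r\bigl[(\one_GK_\delta)(x,f^kv)-\tau a_\delta\bigr].
\]
The weights $b_kZ_{k-2L}$ lie in $[0,1]$ and have total variation at most $2$. Summing the last bracket by parts, we get
\begin{equation}\label{master}
\bigl|e^{-\LL_T(\varphi)}-e^{-a_\delta}+M\bigr|\le I_0+I_1+I_n+C_\delta L/n+\mathcal A+2\mathcal B+\mathcal Q,
\end{equation}
where
\begin{align*}
M&=r\sum_{k=1}^nb_kZ_{k-2L}K^*(x,f^kv),&
\mathcal A&=3r\max_{m\le n}\Bigl|\sum_{k=1}^m\bigl[(\one_GK_\delta)(x,f^kv)-\tau a_\delta\bigr]\Bigr|,\\
\mathcal B&=\sum_{k=1}^nI_k\one_{G^c}(f^kv),&
\mathcal Q&=\sum_{k=1}^n\one_G(f^kv)I_k\sum_{j=4}^{2L}I_{k-j}.
\end{align*}

\subsection{The error terms}
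The term $\mathcal A$ is bounded, and for each $x$ it tends to $0$ almost surely. Hence $\E\mathcal A\to0$ for all $x$. By Fubini's theorem, $\int\mathcal A\,dx\to0$ for almost every $v$.

Write $\varrho_N=\varrho_{G_N^c}$; these functions decrease to $0$ almost everywhere. Lemma~\ref{mean}(b) and Birkhoff's theorem give, for almost every $x$ and $v$ respectively,
\[
\limsup\E\mathcal B\le C\varrho_N(x),\qquad\limsup\int\mathcal B\,dx\le C\mu(G^c),
\]
with $C$ independent of $N$.

The term $\mathcal Q$ counts quick re-entries. Lemma~\ref{pair} and Proposition~\ref{good}(c) give, for every $v$,
\[
\int\mathcal Q\,dx\le CBnr^2L^3=O(T^{-7/10}).
\]
For $2^i\le T\le2^{i+1}$, bound $\mathcal Q$ by the sum formed with the largest values of $n$, $r$ and $L$ in this range. The integrals of these bounds against $dx\,d\mu$ are summable in $i$. Hence $\E\mathcal Q\to0$ for almost every $x$.

\subsection{The main term}
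Put $\tilde Z_k=\E[Z_{k-2L}\mid\FF_{k-L}]$. Each $Y_i$ is a $(C/r)$-Lipschitz function of $f^iv$. So if $f^kv\in G$, Proposition~\ref{good}(b) gives $|Z_{k-2L}-\tilde Z_k|\le CBnr^{-1}e^{-cL}$. We may thus replace $Z_{k-2L}$ by $\tilde Z_k$ in $M$, with an error that tends to $0$ uniformly. Note that
\begin{equation}\label{scales}
K^*=-\int_r^\delta\one_G\Psi_\rho\,\frac{d\rho}\rho .
\end{equation}
By Proposition~\ref{good}(a) and Corollary~\ref{L2}, if $L'\ge\rho^{-1/10}$ then almost surely
\begin{equation}\label{smooth}
\bigl\|\E[\one_G\Psi_\rho(x,\cdot)\mid\FF_{-L'}]\bigr\|_{L^2(dx)}\le C_N\rho^{(s-1)/2}.
\end{equation}

\emph{Fixed $x$.} Define
\[
R_\delta(x)=\int_0^\delta\E\bigl|\E[\one_G\Psi_\rho(x,\cdot)\mid\FF_{-\lceil\rho^{-1/10}\rceil}]\bigr|\,\frac{d\rho}\rho .
\]
By \eqref{smooth}, $R_\delta$ is integrable, so $R_\delta(x)\downarrow0$ almost everywhere as $\delta\to0$. Condition the $k$th term of $M$ on $\FF_{k-L}$. Stationarity, \eqref{scales} and Jensen's inequality give
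\[
|\E M|\le\tau^{-1}\E\bigl|\E[K^*(x,\cdot)\mid\FF_{-L}]\bigr|+o(1)\le\tau^{-1}R_\delta(x)+o(1).
\]

\emph{Fixed $v$.} Put $\Xi_k=\int w\,b_k\tilde Z_kK^*(x,f^kv)\,dx$. These variables are uniformly bounded, and $\int wM\,dx=r\sum_k\Xi_k+o(1)$. Split $\Xi_k$ as
\[
\E[\Xi_k\mid\FF_{k-L}]+\bigl(\E[\Xi_k\mid\FF_{k+L}]-\E[\Xi_k\mid\FF_{k-L}]\bigr)+\bigl(\Xi_k-\E[\Xi_k\mid\FF_{k+L}]\bigr).
\]
The first part is at most $C_N\delta^{(s-1)/2}$ in absolute value, by \eqref{scales} and \eqref{smooth}.

The second parts are bounded martingale differences along each residue class of $k$ modulo $2L$. By Azuma's inequality, their sum exceeds $\eta n$ in absolute value with probability at most $4Le^{-c\eta^2n/L}$. This is summable in $n$, so their sum is $o(n)$ almost surely.

The third part is at most $C\eps_n(f^kv)$ in absolute value. Here $\eps_n(v)$ is the mean of $\int|K^*(x,v)-K^*(x,v')|\,dx$ as $v'$ ranges over the atom of $\FF_L$ at $v$. The functions $\eps_n$ are uniformly bounded, and
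\[
\eps_n\le C\bigl|\one_G-\mu(G\mid\FF_L)\bigr|+Cr^{-2}\operatorname{diam}(\text{atom}).
\]
The right side tends to $0$ almost everywhere, by martingale convergence and the last assertion of Proposition~\ref{good}. Apply Birkhoff's theorem to $\sup_{n\ge n_0}\eps_n$ and let $n_0\to\infty$. This shows that $\sum_{k\le n}\eps_n(f^kv)=o(n)$ almost surely.

\subsection{Conclusion}
Inserting these bounds in \eqref{master}, we have for almost every $x$ and $v$ respectively
\begin{align*}
\limsup_{T\to\infty}\bigl|\E e^{-\LL_T(\varphi)}-e^{-a_\delta(x)}\bigr|&\le\tau^{-1}R_\delta(x)+C\varrho_N(x),\\
\limsup_{T\to\infty}\Bigl|\int w\,(e^{-\LL_T(\varphi)}-e^{-a_\delta})\,dx\Bigr|&\le C_N\delta^{(s-1)/2}+C\mu(G_N^c).
\end{align*}
By Lemma~\ref{mean}, $\limsup_{\delta\to0}|a_\delta-a|\le C\varrho_N$ almost everywhere. Let $\delta\to0$ along a sequence, and then let $N\to\infty$. This proves \eqref{ann} and \eqref{que}.

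For points $x_1,\dots,x_q$, each with its own test function, add the quantities $Y_k$, $X_k$, $I_k$, $K_r$ and $a$ over the points. The formula $Z_{k-1}-Z_k=Z_{k-4}X_k$ can now fail, but only if two different points are passed within three steps of one another. All new errors are bounded by a constant times
\begin{equation}\label{cross}
\sum_{i\ne i'}\sum_{k=1}^n\sum_{j=0}^{2L}I_k(x_i)I_{k-j}(x_{i'}).
\end{equation}
The integral of \eqref{cross} over $S^q$ is $O(nLr^2)$. The dyadic argument used for $\mathcal Q$ shows that its expectation tends to $0$ for almost every tuple. Hence the joint Laplace functional tends to $\exp(-\sum_ia(x_i))$. \qed

\section{Global Statistics}\label{s:global}

Theorem~\ref{global} follows from Theorem~\ref{main}(b), Birkhoff's theorem, and the following deterministic statement.

\begin{proposition}\label{det}
Let $\dim\mu>2$. Along a sequence $T\to\infty$, let $\gamma_T$ be non-periodic geodesic segments or primitive closed geodesics, of length asymptotic to $T$. Suppose that they equidistribute to $\mu$ in $T^1S$ and satisfy the conclusion of Theorem~\ref{main}(b). Then they satisfy the conclusion of Theorem~\ref{global}.
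\end{proposition}

\begin{proof}
\emph{Lower bound.} Let $\psi\ge0$, and let $C(x)$ be the cell containing $x$. Then
\[
T^{-2}\sum_C\psi(TC)=\int\frac{\psi(TC(x))}{T^2\area C(x)}\,dx,
\]
where the integrand is zero if $C(x)$ is not a polygon. If $m_x\ne0$, the cell of $\Pi_x$ containing the origin is almost surely a bounded polygon, and the lines are in general position. Its shape and area therefore vary continuously under $C^1$-small perturbations of the lines on bounded sets. The two ends of $\gamma_T$ are visible in a bounded window only from an area $O(T^{-2})$. So the local convergence and Fatou's lemma give
\begin{equation}\label{lower}
\liminf T^{-2}\sum_C\psi(TC)\ge\int\VV_\psi(m_x)\,dx .
\end{equation}

\emph{Upper bound.} Let $X_T$ be the number of unordered pairs of times at which $\gamma_T$ crosses itself. As the curve is drawn, a new cell can appear only when it hits its earlier part. So there are at most $X_T+2$ cells.

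Let $E$ be the closed set of pairs $(v,v')$ whose arcs meet. Each crossing produces two squares of side $\tau$ consisting of pairs of times at which the tangent vectors of $\gamma_T$ form an element of $E$. These squares are disjoint, since short arcs cross at most once. By equidistribution,
\[
\limsup X_T/T^2\le(\mu\times\mu)(E)/(2\tau^2).
\]
Pairs whose arcs meet tangentially have $\Delta=0$, so they form a null set by Proposition~\ref{good}(a). Pairs whose arcs cross at an endpoint form a null set by invariance. Apply Lemma~\ref{energy} to $\nu=\mu|_{G_N}$, for which $m^\nu_x\le m_x$, and let $N\to\infty$. This gives $(\mu\times\mu)(E)\le2\tau^2\int\VV_1(m_x)\,dx$.

Together with \eqref{lower} for $\psi=1$, these bounds show that the numbers of cells and of polygonal cells, divided by $T^2$, both tend to $\int\VV_1(m_x)\,dx$, and that this integral is finite. It is positive by \eqref{V1}, since the $m_x$ are non-atomic and not almost all zero. For general $\psi$, apply \eqref{lower} to $\|\psi\|_\infty\pm\psi$.
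\end{proof}

\section{Closed Geodesics}\label{s:closed}

In this section $S$ is negatively curved and $\mu$ is the measure of maximal entropy.

\subsection{Symbolic dynamics}
We use the following facts \cite{Bowen,PP,Margulis}. The geodesic flow is a finite-to-one H\"older factor of the suspension $\Sigma_F$ of a mixing shift of finite type $(\Sigma,\sigma)$ under a H\"older function $F>0$. The potential $-hF$ has pressure zero. If $\nu$ is its Gibbs state, the factor map is an isomorphism from the normalized measure $\nu\times dt$ to $\mu$, and this measure is mixing. There are asymptotically $e^{hT}/(hT)$ primitive closed geodesics of length at most $T$. Apart from an exponentially small proportion, they correspond bijectively to primitive periodic orbits of $\Sigma_F$ of the same length. Write $F_j$ for the Birkhoff sums of $F$.

\begin{lemma}\label{bm}
The limits \eqref{ann} and \eqref{que} hold for $\mu$.
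\end{lemma}

\begin{proof}
By section~\ref{s:proof} it is enough to show that $\pi_*\mu$ is singular when $\lambda=2h$. We follow the idea of \cite{HJJL}. Let $\phi^u$ be the infinitesimal expansion rate of the unstable bundle. It is not cohomologous to a constant, since otherwise $\mu$ would be Liouville measure and $\lambda=h$. Hence it obeys the invariance principle with positive variance \cite{DP}.

Define $t_\pm$ by $\int_0^{t_+}\phi^u(g_tv)\,dt=\int_{-t_-}^0\phi^u(g_tv)\,dt=\log(1/\rho)$. A Bowen ball of small radius about $v$, for the times $[-t_-,t_+]$, lies in $\NN_{C\rho}(v)$ and has measure at least $ce^{-h(t_++t_-)}$. Therefore
\[
\rho^{-2}\pi_*\mu(D(\pi v,C\rho))\ge c\rho^{-1}e^{-h(t_++t_-)}=c\exp\Bigl(\frac12\int_{-t_-}^{t_+}(\phi^u(g_tv)-\lambda)\,dt\Bigr).
\]
The exponent, divided by $\sqrt{\log(1/\rho)}$, converges in law to a nondegenerate centered Gaussian. So it is unbounded above with probability at least $1/2$. This event is flow invariant, and hence has probability one. Thus $\pi_*\mu$ has infinite upper density almost everywhere with respect to itself, and is singular.
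\end{proof}

\subsection{Transfer to closed geodesics}
For a geodesic $\gamma$ let $H_T(\gamma)\in[0,1]$ be one of the following:
\begin{enumerate}
\item[(i)] $e^{-\LL_T(x,\gamma)(\varphi)}$, where $x$ is a point at which $\mu\{v:x\in U_r(v)\}=O(r)$;
\item[(ii)] the minimum of $1$ and the absolute value of the integral in \eqref{que};
\item[(iii)] $\min(1,|T^{-1}\int_\gamma\psi-\mu(\psi)|)$, where $\psi$ is Lipschitz on $T^1S$.
\end{enumerate}
Write $H_T(v)$ for the value at $\gamma_v[0,T]$.

\begin{proposition}\label{transfer}
The mean of $H_T(\Gamma_T)$ differs from $\mu(H_T)$ by $o(1)$.
\end{proposition}

The proof combines Margulis' method of counting by mixing with an averaging argument of Gou\"ezel \cite{Gouezel}. Lalley \cite{Lalley} proved a transfer result of the same kind for self-intersection counts.

\begin{proof}
Fix a continuous $\zeta\ge0$ of compact support and a large integer $m$. For $\omega$ with $\sigma^j\omega=\omega$, let $\gamma_\omega$ be the associated closed geodesic and $\ell=F_j(\omega)$ its length. Let $C(\omega)$ and $C_j(\omega)$ be the cylinders about $\omega$ on the coordinates $[-m,m]$ and $[-m,j+m]$. There are numbers $\eps_m\to0$ such that
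\begin{equation}\label{gibbs}
\nu(C_j(\omega))=e^{-h\ell+O(\eps_m)}\nu(C(\omega)),\qquad |F_j-\ell|+|F-F(\omega)|\le\eps_m\ \text{ on }C_j(\omega).
\end{equation}
For the first formula, let $\phi$ be the normalized one-sided potential cohomologous to $-hF$. Then $\nu[wc]=\int_{[c]}e^{\phi_j(w\omega')}d\nu(\omega')$ for words $w$ of $j$ letters, and H\"older continuity gives the claim. For $z=(\omega',t)\in\Sigma_F$ define
\[
J_T(z)=\sum_j\sum_{\sigma^j\omega=\omega}\frac{\one_{C_j(\omega)}(\omega')}{\nu(C(\omega))}\,\zeta(F_j(\omega')-T).
\]
We compute $\int J_TH_T\,d\mu$ in two ways.

\emph{Step 1.} For each constant $A$, with $z$ ranging over the fibers above $C_j(\omega)$,
\begin{equation}\label{shadow}
\sum_{(\omega,j):\,|\ell-T|\le A}\ \int|H_T(z)-H_T(\gamma_\omega)|\,d\mu(z)\longrightarrow0 .
\end{equation}
Indeed, the domains of integration have bounded overlap. The orbit of $z$ and the curve $\gamma_\omega$ are within $T^{-3}$ of each other, except on initial and final pieces of length $(\log T)^2$. This settles case (iii). In cases (i) and (ii) the middle parts contribute amounts to $\LL_T(\varphi)$ that differ by $O(1/T)$. In case (ii) the end pieces affect only an area $O((\log T)^2/T)$.

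In case (i), call a passage \emph{close} if $|p|\le\alpha/T$. The end pieces of the orbit of $z$ contain a close passage with probability $O((\log T)^2/T)$. For $\gamma_\omega$, note that by \eqref{gibbs} all cyclic shifts of $\omega$ carry comparable weights. A given passage lies in the end pieces for $O((\log T)^2)$ shifts, and in the middle part for at least $j/2$ shifts. The weighted number of close passages in the middle parts is $O(1)$, since each one forces a passage of $z$ with $|p|\le2\alpha/T$. So the weighted number in the end pieces is $O((\log T)^2/T)$. This proves \eqref{shadow}.

The sum of $F(\omega)$ over a primitive periodic orbit is its length. Hence \eqref{gibbs} and \eqref{shadow} give
\[
\int J_TH_T\,d\mu=\frac1{\nu(F)}\sum_\gamma\ell(\gamma)e^{-h\ell(\gamma)}\zeta(\ell(\gamma)-T)H_T(\gamma)+\text{error},
\]
where the error tends to $0$ as $T\to\infty$ and then $m\to\infty$.

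\emph{Step 2.} For large $T$ we have $J_T(z)=k(z,g_Tz)$, where
\[
k\bigl((\omega,t),(\omega',t')\bigr)=\sum_{i\in\mathbb Z}\sum_C\frac{\one_C(\omega)\one_C(\sigma^i\omega')}{\nu(C)}\,\zeta(t-t'+F_i(\omega'))
\]
and $C$ runs over the cylinders on $[-m,m]$. The function $k$ is bounded and almost everywhere continuous. Unfolding the sum over $i$ shows that its mean under $\mu\times\mu$ is $\bar k=\nu(F)^{-1}\int\zeta$.

In all three cases $\int|H_T\circ g_t-H_T|\,d\mu\to0$ uniformly for bounded $t$. So in $\int k(z,g_Tz)H_T\,d\mu$ we may replace $k$, with error $o(1)$, by
\[
k_R=R^{-1}\int_0^Rk\circ(g_t\times g_t)\,dt .
\]
By mixing, the law of $(z,g_Tz)$ tends to $\mu\times\mu$. Hence
\[
\limsup_{T\to\infty}\Bigl|\int J_TH_T\,d\mu-\bar k\,\mu(H_T)\Bigr|\le\|k_R-\bar k\|_{L^1(\mu\times\mu)} .
\]
The right side tends to $0$ as $R\to\infty$, since the product flow is ergodic.

Comparing the two steps, we find that
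\[
\sum_\gamma\ell(\gamma)e^{-h\ell(\gamma)}\zeta(\ell(\gamma)-T)H_T(\gamma)-\mu(H_T)\int\zeta\longrightarrow0 .
\]
Now let $\zeta$ approximate $he^{ht}\one_{t\le0}$, and use the asymptotic count of closed geodesics.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{closed}]
Case (i) of Proposition~\ref{transfer}, with Lemmas~\ref{bm} and~\ref{mean}(b), gives (a) for almost every $x$. In constant curvature $\mu$ is Liouville measure and every $x$ is allowed in case (i). Also \eqref{ann} then holds at every $x$, by \cite{ALSW} or by Theorem~\ref{cusps}.

Case (ii) gives the first half of (b). Case (iii) gives equidistribution in probability. Passing to almost surely convergent subsequences and applying Proposition~\ref{det} gives the second half.

Finally, $\mu$ is invariant under $v\mapsto-v$, so the unoriented process determines $m_x$. It is isotropic with intensity $1/\area(S)$ almost everywhere exactly when $\mu$ is Liouville measure. By Katok's theorem \cite{Katok}, this happens exactly in constant curvature.
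\end{proof}

\section{Surfaces with Cusps}\label{s:cusps}

\begin{proof}[Proof of Theorem~\ref{cusps}]
Choose $\iota$ and $\tau$ small enough for the points $x_1,\dots,x_q$. Use \eqref{master}, summed over these points, with $G=T^1S$. Then $\mathcal B=0$, $\E\mathcal A\to0$, $\E I_k=O(r)$ and $a_\delta\to a$. It remains to treat $\mathcal Q$, the sum \eqref{cross}, and $M$.

Take two points of the hyperbolic plane at a distance $R$ that is bounded below. The geodesics that pass within $\alpha r$ of both have Liouville measure $O(r^2/\sinh R)$, per unit of length along the flow. Each $x_{i'}$ has $O(e^R)$ lifts within distance $R$ of a fixed lift of $x_i$. Summing over the other lifts within distance $(2L+3)\tau$ shows that $\mathcal Q$ and \eqref{cross} have expectation $O(nr^2L)\to0$.

Let $h_y$ be the unstable horocycle flow, and let $\beta\ge0$ be a bump function on $[-1,1]$ with integral $1$. Replacing $f^kv$ by $h_yf^kv$ preserves $\mu$, and changes $Z_{k-2L}$ by $O(nr^{-1}e^{-2L\tau})$. Averaging over $y$, we get
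\[
|\E M|\le\tau^{-1}\sum_i\|\bar K_r(x_i,\cdot)-\bar K_\delta(x_i,\cdot)\|_{L^1(\mu)}+o(1),\qquad
\bar K_r(x,v)=\int\beta(y)K_r(x,h_yv)\,dy .
\]
The Jacobi field of the horocycle variation never vanishes, so horocycles are transverse to the hypersurface $\{p(x,\cdot)=0\}$. Changing variables from $y$ to $p$ shows that $\bar K_r(x,\cdot)$ converges pointwise and boundedly as $r\to0$. Hence $\limsup_T|\E M|\to0$ as $\delta\to0$, and the joint Laplace functional converges to $\exp(-\sum_ia(x_i))$.
\end{proof}

\section{The Critical Dimension}\label{s:critical}

We prove Theorem~\ref{critical} by a nested concatenation of words in the manner of Grillenberger \cite{Grill}. At each stage one random word is repeated for a very long time. An average over all orbits does not notice the repetition, but each single orbit is crowded into a small area.

\subsection{Codes}
Let $S$ be hyperbolic, so that $\lambda=1$ for every measure. Use the coding of section~\ref{s:closed}. For a word $w$ placed at given positions, let $\ell(w)$ be the maximum on its cylinder of the sum of $F\circ\sigma^i$ over these positions. This sum is $\ell(w)+O(1)$ throughout the cylinder, and the cylinder has Liouville measure comparable to $e^{-\ell(w)}$. We call $\ell(w)$ the \emph{length} of $w$. Two geometric facts are needed.
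\begin{enumerate}
\item[(H1)] If two sequences agree for length at least $t$ on each side of position $0$, then the geodesic segments over their fibers are within $Ce^{-t}$ of each other.
\item[(H2)] The sequences whose fibers meet $\NN_\rho(v)$ are covered by $O(1)$ cylinders of length $2\log(1/\rho)+O(1)$.
\end{enumerate}
The first holds because the two geodesics stay a bounded distance apart in the hyperbolic plane for time $t$ in both directions. For the second, partition $\Sigma$ into minimal cylinders of length at least $\log(1/\rho)$ on each side. Each has measure comparable to $\rho^2$. By (H1), those that matter lie in a tube of Liouville measure $O(\rho^2)$.

A \emph{code} is a finite set $W$ of words, called \emph{blocks}, which have the same number of letters and can be concatenated freely. Let $P_W$ be the law of a two-sided concatenation of independent uniform blocks, with a block starting at $0$. Let $\bar P_W$ be its shift average and $\mu_W$ the associated ergodic measure on $T^1S$. If $\bar\ell$ is the mean of the sum of $F$ over a block, then $\mu_W$ has entropy $h(W)=\log|W|/\bar\ell\le1$. Call $W$ \emph{$B$-good} (where $B\ge1$) if $h(W)>1/2$ and, for every word $w$ at every position,
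\begin{equation}\label{star}
P_W[w]\le Be^{-\ell(w)/2}(1+\ell(w))^{-2}.
\end{equation}

Good codes exist. There are at least $ce^t$ words of length $t+O(1)$. Keep those with the most common number of letters, and attach connecting words of a fixed size. For large $t$ this gives a code $W_0$ with $\log|W_0|\ge0.6\max_{W_0}\ell$, and such a code is $B_0$-good for some $B_0$.

Suppose that a shift-invariant measure satisfies \eqref{star}. By (H2), its suspension gives mass at most $CB\rho/\log^2(1/\rho)$ to $\NN_\rho(v)$ for small $\rho$, and so has energy $O(B)$. By Lemma~\ref{energy}, the projection to $S$ has a density whose squared $L^2$ norm is $O(B)$.

Take $\varphi(\theta,p)=\max(0,1-|p|)$ and a constant $A\geq1$, and define
\[
\Phi_T(v)=\int_S\min\bigl(\LL_T(x,v)(\varphi),A\bigr)\,dx .
\]
This is continuous in $v$. In Fermi coordinates one sees that the passages at times in a set $J\subset[0,T]$ contribute $(1+o(1))|J|/T$ to $\int\LL_T(\varphi)\,dx$.

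\begin{lemma}\label{step}
Let $W$ be $B$-good and $0<\eps\le1/(100A)$. There are an arbitrarily large $T$ and a $(1-\eps)^{-5}B$-good code $W'$, whose blocks are concatenations of blocks of $W$, such that:
\begin{enumerate}
\item[(a)] every shift-invariant measure carried by concatenations from $W'$ is within $2\eps$ of $\bar P_W$ on words of at most $1/\eps$ letters;
\item[(b)] $\Phi_T(v)<0.9$ for every $v$ coded by a concatenation from $W'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $1/2<h(W)\le1$, there is a rational $q\in(0,1/3)$ with
\begin{equation}\label{q}
(1-2q)h(W)<1/2<(1-q)h(W).
\end{equation}
Take $\eta$ small, and then $N$ large with $qN$ and $N/4$ integers. Call a string of $qN$ or $(1-q)N$ blocks \emph{typical} if it has two properties. First, every substring of $j$ blocks has length within $\eta N$ of $j\bar\ell$. Second, the frequencies of words of at most $1/\eps$ letters are within $\eps$ of their $\bar P_W$-probabilities. By the ergodic theorem, for large $N$ a proportion at least $1-\eps$ of the strings of each size is typical.

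Let $W'$ consist of all words
\[
y\,z_1\,y\,z_2\cdots y\,z_M,
\]
where $y$ is a typical string of $qN$ blocks and the $z_i$ are typical strings of $(1-q)N$ blocks. The integer $M$ will be chosen last. Part (a) holds for large $N$. In a concatenation from $W'$, any $n$ consecutive blocks of $W$ meet at most $2n/N+3$ of the strings $y$, $z_i$. So their length is $n\bar\ell+O(\eta\max(n,N))$.

\emph{The code $W'$ is good.} Counting the choices of the $z_i$, and using \eqref{q}, we get $h(W')>1/2$ for small $\eta$ and large $N$. Let a word $w$ meet $n$ blocks of $W$. Dropping the requirement of typicality costs a factor of at most $(1-\eps)^{-2n/N-3}$ in the probability of $w$. Once it is dropped, any $N$ consecutive blocks are independent and uniform. This proves \eqref{star} for $n\le N$, with constant $(1-\eps)^{-5}B$.

Any $n'$ consecutive blocks include at least $(1-q)n'$ independent ones. Indeed, if $n'>N$ then the first $N$ are independent, and at most $q(n'-N)+qN$ of the others lie in copies of a string $y$. So for $n>N$,
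\[
P_{W'}[w]\le(1-\eps)^{-5n/N}|W|^{-(1-q)(n-2)},\qquad\ell(w)\le n(\bar\ell+O(\eta)).
\]
By \eqref{q} the probability is at most $e^{-(1/2+c)\ell(w)}$, with $c>0$ independent of the large $N$. Since $\ell(w)$ is large with $N$, this implies \eqref{star}.

\emph{Proof of \textup{(b)}.} Call a block \emph{central} if the window extending $N/4$ blocks to each side of it contains a whole copy of $y$. In each period the central blocks form an interval of at least $(1/2-q)N>N/6$ blocks. So for small $\eta$ they account for at least $1/7$ of the length.

Given $y$, at most $N|W|^{(1/2-q)N+1}$ such windows are possible. By (H1), the geodesic over any central block therefore lies in a union of this many tubes, each of length $O_W(1)$ and width $O_W(e^{-N(\bar\ell/4-O(\eta))})$. By \eqref{q} we have $(1/2-q)\log|W|<\bar\ell/4$. Hence, for small $\eta$ and large $N$, these tubes have total area at most $\eps$, even after their widths are doubled.

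Now take $T$ so large that $1/T$ is less than the width of the tubes and $T$ is much greater than the length of a period. Then take $M$ so large that the words of $W'$ have length greater than $2T$. A segment of length $T$ involves at most two values of $y$. So all its passages at central times with $|p|\le1/T$ occur at points of a set of area at most $2\eps$. It follows that $\Phi_T(v)\le2A\eps+6/7+o(1)<0.9$.
\end{proof}

\subsection{Proof of Theorem~\ref{critical}}
Put $B_\infty=B_0\prod_{k\ge0}(1-2^{-k-2})^{-5}$. If $W$ is $B_\infty$-good then $\dim\mu_W>2$, and Theorem~\ref{main}(a) applies. The variable $\Pi_x(\varphi)$ has mean $|m_x|$, the total mass of $m_x$, and second moment at most $|m_x|+|m_x|^2$. Hence
\[
\lim_{T\to\infty}\mu_W(\Phi_T)\ge1-A^{-1}\int(|m_x|+|m_x|^2)\,dx\ge1-CB_\infty/A .
\]
Fix $A$ so that the right side exceeds $0.95$.

Given $W_k$, choose $T_k'>k$ with $\mu_{W_k}(\Phi_{T_k'})>0.95$. Apply Lemma~\ref{step} with some $\eps_k\le2^{-k-2}$ to obtain $W_{k+1}$ and $T_k>k$. Since $\Phi_{T'_k}$ is continuous, we can take $\eps_k$ so small that part (a) forces $\mu'(\Phi_{T_k'})>0.94$ for every invariant measure $\mu'$ coded by $W_{k+1}$. All these codes are $B_\infty$-good.

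The subshifts of concatenations from $W_k$ decrease with $k$. By part (a), their intersection carries exactly one invariant probability measure. This measure is ergodic. It is the weak limit of the $\bar P_{W_k}$, so it satisfies \eqref{star} with constant $B_\infty$. Let $\mu$ be the associated measure on $T^1S$. Then $\pi_*\mu$ has an $L^2$ density, and
\[
\mu(\Phi_{T_k})<0.9,\qquad\mu(\Phi_{T_k'})>0.94\qquad\text{for all }k .
\]
A limit law for $\LL_T$, in either sense, would make $\mu(\Phi_T)$ converge by bounded convergence. So there is none. By Theorem~\ref{main}, $\dim\mu=2$. \qed

\section{Extensions and Open Questions}\label{s:ext}

\textbf{A. Exceptional points.} For a general measure, $m_x$ is defined only almost everywhere, and Theorem~\ref{main}(a) is accordingly a statement about almost every $x$. For Liouville measure the limit holds at every $x$ in negative curvature \cite{ALSW} and on cusped hyperbolic surfaces (Theorem~\ref{cusps}). We do not know whether it holds at every $x$ in nonpositive curvature.

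\medskip
\textbf{B. Uneven intensity.} Han \cite{Han} has shown that on an ergodic surface, Liouville measure is the only invariant probability measure that projects to normalized area. So in variable negative curvature even the total intensity $|m_x|$ in Theorem~\ref{closed} is not almost everywhere equal to $1/\area(S)$. It would be interesting to know how the limiting fraction of triangles depends on the metric.

\medskip
\textbf{C. Cases not treated.} We obtain no rates of convergence, and say nothing about measures with $\lambda=0$. For surfaces with cusps we prove only the local theorem.

\end{document}
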